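# Dagger Frobenius monads: unique resolutions and non-invertible strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Karvonen proved that every resolution of a dagger Frobenius monad lies between its Kleisli and Frobenius–Eilenberg–Moore categories, and that such monads with unitary strength are dagger Frobenius monoids. We strengthen both theorems. Over any category with dagger equalizers, the two extremal resolutions agree up to splitting projections. Over arbitrary dagger categories, dagger monadic functors compose. We also classify the monads whose strength is only coisometric, answering the question of Heunen and Karvonen about a weaker notion of strength.

## 1. Known and new results

### Terminology

In a dagger category, $i$ is an *isometry* if $i^\dagger i=1$, and $q$ is a *coisometry* if $qq^\dagger=1$. A *projection* is a self-adjoint idempotent. It *splits* if it equals $ii^\dagger$ for an isometry $i$. An object $X$ is a *dagger retract* of $Y$ if there is an isometry $X\to Y$. A *dagger equivalence* is a fully faithful dagger functor that is surjective on objects up to unitary isomorphism.

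A *dagger Frobenius monad* on $\mathbf C$ is a monad $(T,\mu,\eta)$ such that $T$ is a dagger functor and $\mu T\circ T\mu^\dagger$ is self-adjoint. A monoid $(B,m,u)$ in a monoidal dagger category is *dagger Frobenius* if $(B\otimes m)(m^\dagger\otimes B)$ is self-adjoint. We suppress associators and unitors.

A $T$-algebra $(A,a)$ is a *FEM-algebra* if $R_a=T(a)\mu_A^\dagger$ is self-adjoint. Free algebras are FEM, so there are full embeddings $\mathrm{Kl}(T)\to\mathrm{FEM}(T)\to\mathrm{EM}(T)$.

A *resolution* of $T$ is an adjunction $F\dashv G\colon\mathbf D\to\mathbf C$ of dagger functors that induces $T$. We write $\varepsilon$ for its counit, and call it *faithful* if $G$ is faithful. Its comparison functor is
$$J\colon\mathbf D\to\mathrm{FEM}(T),\qquad JX=(GX,G\varepsilon_X).$$
We call $G$ *dagger monadic* if $J$ is a dagger equivalence.

### Previous results

Heunen and Karvonen [1] proved two main theorems.

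* **Comparison** [1, Theorem 6.9]. The initial and terminal resolutions of $T$ are $\mathrm{Kl}(T)$ and $\mathrm{FEM}(T)$.
* **Strength** [1, Theorem 8.4]. The assignment $T\mapsto TI$ is an equivalence between dagger Frobenius monads with *unitary* strength and dagger Frobenius monoids.

After their Remark 8.5 they ask for a weaker notion of strength for which $TI$ is still dagger Frobenius. They note that their proof seems to use invertibility essentially.

Karvonen [2, Chapter 6] added a dagger monadicity theorem. Poklewski-Koziell [3] extended the comparison theorem to dagger 2-categories and studied FEM-objects and Kleisli objects there. I know of no subsequent weakening of the strength hypothesis.

More is known under two kinds of additional assumption.

* In C\*-tensor categories and C\*-2-categories, Frobenius algebras can be rescaled to special ones, and their modules can be made unitary and realised as summands of free modules [4, 5, 6]. These arguments use positivity and square roots.
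* For *separable* monads on ordinary categories, the Kleisli and Eilenberg–Moore categories agree up to retracts. Comparison functors are then coreflections up to retracts, and equivalences up to retracts when $G$ is separable [7, 8, 9]. These results do not address unitary equivalence. A related uniqueness theorem for triangulated monads is in [10].

### New results on resolutions

Consider the following condition on a dagger category.

> **(S)** Every idempotent factors as $ir$, where $ri=1$ and $i$ is an isometry.

It holds if dagger equalizers exist: take $i$ to be the dagger equalizer of the idempotent and the identity. So it holds for finite-dimensional inner product spaces over $\mathbb Q$, where square roots are unavailable. It also holds in C\*-categories with split projections, by taking range projections.

**Theorem A.** *Let $\mathbf C$ satisfy (S), and let $T$ be any dagger Frobenius monad on $\mathbf C$.*

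1. *Projections split in $\mathrm{FEM}(T)$, and every FEM-algebra is a dagger retract of a free algebra. That is, $\mathrm{FEM}(T)$ is the dagger Karoubi envelope [11] of $\mathrm{Kl}(T)$.*
2. *For every resolution, $J$ is full. If projections split in $\mathbf D$, then $J$ has a fully faithful dagger adjoint, and $J$ is a dagger equivalence if and only if $G$ is faithful.*
3. *The inclusion $\mathrm{FEM}(T)\to\mathrm{EM}(T)$ is an equivalence of ordinary categories.*
4. *As a monad, $T$ is isomorphic to a dagger Frobenius monad that is special, meaning $\mu\mu^\dagger=1$.*

Thus, up to dagger equivalence, $T$ has exactly one faithful resolution with split projections. No additivity, positivity or separability is assumed.

The next theorem does not need (S). A *strong epimorphism* is an epimorphism with the left lifting property against monomorphisms. Split epimorphisms are strong. Given $G\colon\mathbf D\to\mathbf C$, say that $g\colon GY\to GZ$ *lifts* if $g=Gg'$ for some $g'\colon Y\to Z$. Call $e\colon X\to Y$ *$G$-final* if $g\colon GY\to GZ$ lifts whenever $g\circ Ge$ does.

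> **(L)** Every strong epimorphism $q\colon GX\to A$ for which $q^\dagger q$ lifts has the form $q=w\circ Ge$, with $e\colon X\to Y$ a $G$-final morphism and $w$ unitary.

**Theorem B.** *For arbitrary dagger categories:*

1. *A dagger functor with a dagger adjoint is dagger monadic if and only if it is faithful and satisfies (L).*
2. *Dagger monadic functors are closed under composition.*
3. *All resolutions of $T$ have full comparison functor if and only if every FEM-algebra is a retract of a free algebra.*
4. *Suppose projections split in $\mathbf C$. All faithful resolutions of $T$ with split projections are dagger monadic if and only if every FEM-algebra is a dagger retract of a free algebra.*

Restricted to split epimorphisms, (L) is a criterion of Beck type, for which I claim no priority over [2]. Its extension to all strong epimorphisms is what gives part 2, whose analogue for ordinary monadic functors is false.

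The 2016 arXiv text of [1] asserts that $J$ is always full. The restatement in [3] omits this, and Example 6 below shows that it is false.

### New results on strength

Let $\mathbf C$ be a monoidal dagger category. A *strength* on $T$ is a natural family $\sigma_{A,X}\colon A\otimes TX\to T(A\otimes X)$, **not assumed invertible**, such that
$$\sigma_{I,X}=1,\qquad \sigma_{A\otimes A',X}=\sigma_{A,A'\otimes X}(A\otimes\sigma_{A',X}),$$
$$\sigma_{A,X}(A\otimes\eta_X)=\eta_{A\otimes X},\qquad \sigma_{A,X}(A\otimes\mu_X)=\mu_{A\otimes X}T(\sigma_{A,X})\sigma_{A,TX}.$$
Put
$$B=TI,\qquad\theta_A=\sigma_{A,I},\qquad m=\mu_I\theta_B,\qquad u=\eta_I.$$
It is classical that $(B,m,u)$ is a monoid and that $\theta\colon-\otimes B\to T$ is a morphism of strong monads. It is the counit of an adjunction between monoids and strong monads ([12]; see [1, §8]). In particular,
$$\theta_I=1,\qquad\theta_{A\otimes X}=\sigma_{A,X}(A\otimes\theta_X).\tag{1}$$

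A *cut* of a dagger Frobenius monoid $B$ is a natural family of split projections $z_A$ on $A\otimes B$ such that
$$z_A(A\otimes m)=(A\otimes m)(z_A\otimes B)=(A\otimes m)z_{A\otimes B},\tag{Z1}$$
$$z_I=1,\qquad z_{A\otimes X}(A\otimes z_X)=z_{A\otimes X}.\tag{Z2}$$
A morphism $(B,z)\to(B',z')$ is a monoid homomorphism $f$ with $z'_A(A\otimes f)z_A=z'_A(A\otimes f)$ for all $A$.

**Theorem C.** *Let $\mathbf C$ be any monoidal dagger category.*

1. *A dagger Frobenius monad with a strength satisfies*
$$\theta_A^\dagger\,\mu_A\,T(\theta_A)=(A\otimes m)\,\theta_{A\otimes B}^\dagger\quad\text{for all }A\tag{F}$$
*if and only if $B$ is dagger Frobenius and the functor $\mathrm{Kl}(-\otimes B)\to\mathrm{Kl}(T)$ induced by $\theta$ preserves daggers.*
2. *Every coisometric strength satisfies (F). The assignment $T\mapsto(TI,\theta^\dagger\theta)$ is an equivalence from dagger Frobenius monads with coisometric strength, and strong monad morphisms, to dagger Frobenius monoids with a cut. Unitary strengths correspond to $z=1$.*
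3. *Suppose that for all $A,X$ the maps $x\otimes X$, for $x\colon I\to A$, are jointly epic, as in $\mathbf{Hilb}$ and $\mathbf{Rel}$. Then every strength on a dagger Frobenius monad is unitary.*

The strength theorem of [1] is the case $z=1$ of part 2. Section 6 shows that the generalisation is proper. It also shows that $TI$ can fail to be dagger Frobenius if "coisometric" is replaced by "isometric" or by "invertible".

## 2. Preliminaries

By [1, §5], a dagger Frobenius monad satisfies
$$\mu^\dagger\mu=\mu T\circ T\mu^\dagger=T\mu\circ\mu^\dagger T.\tag{2}$$
Likewise, a monoid is dagger Frobenius exactly when $m^\dagger m=(B\otimes m)(m^\dagger\otimes B)$, that is, when $m^\dagger$ is right $B$-linear.

Put $\pi=\eta^\dagger\mu$. By (2) and the unit laws, $T\dashv T$ with unit $\pi^\dagger$ and counit $\pi$. So $T$ preserves epimorphisms, strong epimorphisms and jointly epic families. This gives a *cancellation rule*: if $q$ and $gq$ are algebra homomorphisms and $q$ is epic in $\mathbf C$, then $g$ is a homomorphism.

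**Lemma 1.** *Let $(A,a)$ be a FEM-algebra.*

(a) *The dagger of a homomorphism between FEM-algebras is a homomorphism.*

(b) *If $q\colon A\to Q$ is a coisometry and $b\colon TQ\to Q$ satisfies $bT(q)=qa$, then $(Q,b)$ is a FEM-algebra. Hence $q^\dagger$ is a homomorphism.*

(c) *If $q\colon A\to Q$ is a strong epimorphism and $q^\dagger q$ is a homomorphism, then $Q$ has a FEM-algebra structure making $q$ a homomorphism.*

*Proof.* (a) This is in [1]; we need the following form of the argument. For arbitrary algebras,
$$fa=bT(f)\iff T(f)R_a=R_bT(f).\tag{3}$$
The forward implication follows from naturality of $\mu^\dagger$. For the converse, compose with $\eta^\dagger$ and use $\eta^\dagger R_a=a$. If $R_a$ and $R_b$ are self-adjoint, the dagger of the right-hand equation is the same condition for $f^\dagger$.

(b) The algebra laws descend because $q$ and $T^2q$ are epic. Since $b=qaT(q^\dagger)$, naturality of $\mu^\dagger$ gives $R_b=T(q)R_aT(q^\dagger)$, which is self-adjoint.

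(c) By hypothesis, $q^\dagger\circ qa=aT(q^\dagger)\circ T(q)$. Here $T(q)$ is a strong epimorphism and $q^\dagger$ is monic. So there is $b$ with
$$bT(q)=qa,\qquad q^\dagger b=aT(q^\dagger).$$
As before, $(Q,b)$ is an algebra. Both $q$ and $q^\dagger$ are homomorphisms. Equation (3) for $q$, and the dagger of (3) for $q^\dagger$, give
$$R_bT(q)=T(q)R_a=R_b^\dagger T(q).$$
Cancel $T(q)$. ∎

By (c), if projections split in $\mathbf C$, then they split in $\mathrm{FEM}(T)$.

**Lemma 2.** *For any resolution, $J$ is a dagger functor into $\mathrm{FEM}(T)$. It is bijective on $\mathbf D(X,Y)$ whenever $X$ or $Y$ is a retract of some $FA$.*

*Proof.* Naturality of $\varepsilon^\dagger$ gives
$$R_{G\varepsilon_X}=G\big(FG(\varepsilon_X)\,\varepsilon^\dagger_{FGX}\big)=G(\varepsilon_X^\dagger\varepsilon_X),$$
which is self-adjoint. On morphisms $J$ agrees with $G$, so it preserves daggers.

The adjunctions identify both $\mathbf D(FA,Y)$ and $\mathrm{FEM}(T)(JFA,JY)$ with $\mathbf C(A,GY)$, compatibly with $J$. Taking daggers handles maps into $FA$. Finally, a retract of a bijection is a bijection. ∎

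The next proposition is a unitary version of the retract arguments of [8, 9].

**Proposition 3.** (a) *If every FEM-algebra is a retract of a free algebra, then $J$ is full.*

(b) *If every FEM-algebra is a dagger retract of a free algebra and projections split in $\mathbf D$, then $J$ has a fully faithful dagger adjoint. It is a dagger equivalence exactly when $G$ is faithful.*

*Proof.* (a) Every homomorphism $JX\to JY$ factors through some $JFA$. Both factors are in the image of $J$ by Lemma 2.

(b) For each FEM-algebra $Y$, choose an isometry $i\colon Y\to JFA$. By Lemma 2, $ii^\dagger=Jp$ for a unique endomorphism $p$ of $FA$, and $p$ is a projection. Write $p=jj^\dagger$ with $j\colon LY\to FA$ an isometry. The isometries $i$ and $Jj$ have the same range projection, so
$$w_Y=(Jj)^\dagger i\colon Y\to JLY$$
is unitary.

By Lemma 2, $J$ is bijective on maps out of $LY$. For $f\colon Y\to Y'$, define $Lf$ by $JLf=w_{Y'}fw_Y^\dagger$. This makes $L$ a fully faithful dagger functor. The natural bijections $g\mapsto J(g)w_Y$ show that $L\dashv J$.

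We now know that $J$ is full and unitarily essentially surjective. It is faithful exactly when $G$ is. ∎

## 3. Proof of Theorem A

Assume (S). If $p=ir$ is a projection, then $pi=i$, so $r=i^\dagger p=(pi)^\dagger=i^\dagger$. Thus projections split in $\mathbf C$, and hence in $\mathrm{FEM}(T)$.

Let $(A,a)$ be any algebra. Apply (S) to the idempotent $(\eta_Aa)^\dagger$ and take daggers. This gives $\eta_Aa=sq$, where $q\colon TA\to Q$ is a coisometry and $qs=1$. Put $k=as\colon Q\to A$. Then
$$kq=a\eta_Aa=a,\qquad k(q\eta_A)=a\eta_A=1,\qquad(q\eta_A)k=qsqs=1.$$
So $a=kq$ with $k$ invertible.

**Part 3.** Transport the algebra structure of $A$ to $Q$ along $k^{-1}$. Then $q=k^{-1}a$ is a coisometric homomorphism out of a free algebra. By Lemma 1(b), $Q$ is FEM. So every algebra is isomorphic to a FEM-algebra.

**Part 1.** Suppose that $(A,a)$ is itself FEM. By Lemma 1(a),
$$h=aa^\dagger=kk^\dagger$$
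is a homomorphism $A\to A$. It is invertible, so $h^{-1}$ is also a homomorphism.

In a C\*-category one would now replace $a$ by the coisometry $h^{-1/2}a$. We avoid the square root by changing the free algebra. Put
$$g=(k^\dagger)^{-1}\colon Q\to A,\qquad r=aT(g)\colon TQ\to A.$$
Then $gg^\dagger=h^{-1}$, and $r$ is a homomorphism from the free algebra on $Q$. Moreover,
$$rr^\dagger=aT(h^{-1})a^\dagger=h^{-1}aa^\dagger=1.\tag{4}$$
So $r^\dagger$ exhibits $(A,a)$ as a dagger retract of a free algebra.

**Part 2.** This follows from part 1 and Proposition 3.

**Part 4.** Let $F\dashv U$ be the FEM resolution. For each FEM-algebra $X$, choose $Q_X,g_X,h_X,r_X$ as above. The family $h=\varepsilon\varepsilon^\dagger$ is natural in $X$. Define
$$U'X=Q_X,\qquad U'f=g_Y^{-1}fg_X\quad(f\colon X\to Y).$$
The equation $U'(f^\dagger)=(U'f)^\dagger$ is equivalent to $f^\dagger g_Yg_Y^\dagger=g_Xg_X^\dagger f^\dagger$, which is naturality of $h^{-1}$. So $U'$ is a dagger functor.

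Transporting $F\dashv U$ along the natural isomorphism $g\colon U'\to U$ gives a dagger adjunction $F\dashv U'$ with counit $r$. Its monad is isomorphic to $T$, and is dagger Frobenius by [1, §5]. Its multiplication $U'(r_{FA})$ is a coisometry by (4). ∎

Theorem A also sharpens the formal theory of [1, §7] and [3].

**Corollary 4.** *Let $\mathcal K$ be a dagger 2-category whose hom-categories satisfy (S). Let $f\dashv v\colon D\to C$ have counit $\varepsilon$ and monad $t=vf$. The following are equivalent:*

1. *$\varepsilon\varepsilon^\dagger$ is invertible;*
2. *for every $X$, the comparison $\mathcal K(X,D)\to\mathrm{FEM}(\mathcal K(X,t))$ is a dagger equivalence;*
3. *for every $X$, the comparison $\mathcal K(D,X)\to\mathrm{FEM}(\mathcal K(t,X))$ is a dagger equivalence.*

*Proof.* The functors $v\circ-$ and $-\circ f$ are right adjoints whose counits are whiskerings of $\varepsilon$. Under condition 1 these counits are split epic, so both functors are faithful. Theorem A(2) gives conditions 2 and 3.

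Conversely, take $X=D$ and the object $1_D$. Either comparison sends $\varepsilon\varepsilon^\dagger$ to a map $aa^\dagger$, which was shown above to be invertible. Equivalences reflect isomorphisms. ∎

Conditions 2 and 3 are the FEM and Kleisli universal properties, up to dagger equivalence. They therefore coincide. By condition 1, every dagger 2-functor between such 2-categories preserves them.

## 4. Proof of Theorem B

**Part 1, necessity.** Let $J$ be a dagger equivalence. Then $G$ is faithful. Given $q$ as in (L), Lemma 1(c) makes it a homomorphism $JX\to(A,a)$ into a FEM-algebra. Choose a unitary $w\colon JY\to(A,a)$ and a map $e\colon X\to Y$ with $Je=w^\dagger q$.

If $g\circ Ge$ lifts, then it is a homomorphism, so $g$ is one by the cancellation rule. As $J$ is full, $g$ lifts. Thus $e$ is $G$-final.

**Part 1, sufficiency.** Let $G$ be faithful and satisfy (L). Then $J$ is faithful.

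Apply (L) to the split epimorphism $G\varepsilon_X$, obtaining $G\varepsilon_X=w\circ Ge$. Finality of $e$ gives $w=Gw'$. By faithfulness, $w'$ is unitary and $\varepsilon_X=w'e$. Hence $\varepsilon_X$ is $G$-final. Every homomorphism $g\colon JX\to JZ$ satisfies $g\circ G\varepsilon_X=G(\varepsilon_Z\circ Fg)$, so it lifts. Thus $J$ is full.

Let $(A,a)$ be a FEM-algebra. Then $a^\dagger a$ is an endomorphism of the algebra $JFA$, so it lifts by Lemma 2. By (L), $a=w\circ Ge$ for some $e\colon FA\to Y$ and some unitary $w$. The cancellation rule makes $w$ a homomorphism $JY\to(A,a)$. So $J$ is a dagger equivalence.

**Part 2.** Let $H\colon\mathbf E\to\mathbf D$ and $G\colon\mathbf D\to\mathbf C$ be dagger monadic. Then $GH$ is faithful and has a dagger adjoint, so it remains to check (L).

Let $q\colon GHX\to A$ be a strong epimorphism with $q^\dagger q=GHp$. By (L) for $G$, write $q=w\circ Ge$, with $w$ unitary and $e\colon HX\to Y$ a $G$-final map. By faithfulness, $e$ is epic and $e^\dagger e=Hp$.

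We claim that $e$ is strong. Suppose $nf=ge$ with $n$ monic. The right adjoint $G$ preserves monomorphisms, and $Ge=w^\dagger q$ is strong. So there is $d$ with $d\circ Ge=Gf$ and $Gn\circ d=Gg$. By finality $d$ lifts, and by faithfulness its lift is the required diagonal.

Now (L) for $H$ gives $e=w'\circ He'$, with $w'$ unitary and $e'$ an $H$-final map. Hence $q=(w\circ Gw')\circ GHe'$.

To see that $e'$ is $GH$-final, suppose $g\circ GHe'=GHk$. The map $He'=w'^\dagger e$ is $G$-final, so $g=Gg'$. Faithfulness gives $g'\circ He'=Hk$, so $g'$ lifts along $H$.

**Part 3.** One direction is Proposition 3(a). For the other, fix a FEM-algebra $X$. Let $\mathbf D$ have one object $FA$ for each $A\in\mathbf C$, standing for the free algebra, and two further objects $X_0,X_1$, both standing for $X$. Its morphisms are the identity of each object and all homomorphisms that factor through a free algebra.

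These morphisms are closed under composition and dagger. They include all maps $Ff$ and all counits, so $\mathbf D$ is a resolution of $T$. If its comparison functor is full, then $1_X$ occurs as a morphism $X_0\to X_1$. It therefore factors through a free algebra.

**Part 4.** One direction is Proposition 3(b). For the other, take the full subcategory of $\mathrm{FEM}(T)$ on the dagger retracts of free algebras. It is a faithful resolution, and its projections split by Lemma 1(c). If its inclusion is a dagger equivalence, then every FEM-algebra is a dagger retract of a free one. ∎

**Corollary 5.** *Let $F\dashv U$ be the FEM resolution of $T$, and let $T'$ be a dagger Frobenius monad on $\mathrm{FEM}(T)$. Then $\mathrm{FEM}(T')$ is dagger equivalent to $\mathrm{FEM}(UT'F)$.*

This is part 2 applied to the two forgetful functors.

**Example 6: split projections do not suffice for Theorem A.** Projections in $\mathbf{Rel}$ are partial equivalence relations, and they split through their sets of classes. Let $B=\{1,x\}$ be Krasner's hypergroup, with unit $1$ and $x\cdot x=\{1,x\}$.

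We have $c\in ab$ exactly when the number of $x$'s among $a,b,c$ is not one. Hence there is $e$ with $e\in ab$ and $e\in cd$ exactly when the number of $x$'s among $a,b,c,d$ is not one. Both conditions are fully symmetric, which gives associativity and the Frobenius law.

Let $A$ have three elements, and set $v\cdot1=\{v\}$ and $v\cdot x=A\setminus\{v\}$. This is an algebra for $-\otimes B$, since $(v\cdot x)\cdot x=A=v\cdot\{1,x\}$. The relation $R_a$ relates $(v,b)$ to $(w,c)$ when some $d$ satisfies $b\in dc$ and $w\in v\cdot d$. This is symmetric, so $A$ is FEM.

Suppose $s\colon A\to Y\times B$ and $r\colon Y\times B\to A$ are homomorphisms with $rs=1$. Choose $v$ and $(y,b)\in s(v)$ with $r(y,b)\neq\emptyset$. Then $r(y,x)=r(y,1)\cdot x$ is nonempty, so it has at least two elements. But
$$(y,x)\in s(v)\cup s(v)\cdot x=s(v)\cup s(v\cdot x).$$
So some $rs(w)$ has at least two elements, a contradiction.

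By Theorem B(3), this monad has a resolution whose comparison functor is not full.

## 5. Proof of Theorem C

Write $S=-\otimes B$, with multiplication $\mu^S$ and unit $\eta^S$. Since $S$ and $T$ are dagger functors, $\theta^\dagger$ is natural. We use the monoidal dagger category $[\mathbf C,\mathbf C]$ of dagger endofunctors, passing to a larger universe if necessary.

### Part 1

Assume (F). At $A=I$ it says $\mu_I=m\theta_B^\dagger$. So $c=m^\dagger u$ satisfies $\theta_Bc=\mu_I^\dagger\eta_I$.

Precompose (F) at $A=B$ with $T(c)$. By (2), the left side becomes
$$\theta_B^\dagger\,\mu_{TI}\,T(\mu_I^\dagger)\,T(\eta_I)=\theta_B^\dagger\,\mu_I^\dagger\mu_I\,T(\eta_I)=\theta_B^\dagger\mu_I^\dagger=m^\dagger.$$
By naturality of $\theta^\dagger$ and $\theta_I=1$, the right side becomes $(B\otimes m)(c\otimes B)$. This map is right $B$-linear by associativity. Thus $m^\dagger$ is right $B$-linear, and $B$ is dagger Frobenius.

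For the rest of part 1 we may therefore assume that $B$ is dagger Frobenius. Put $\pi^S=(\eta^S)^\dagger\mu^S$ and $\rho=\mu\circ T\theta\colon TS\to T$. Then (F) reads
$$\theta^\dagger\rho=\mu^S\circ\theta^\dagger S.$$

The Kleisli dagger of $f\colon A\to TY$ is $T(f^\dagger)\pi_Y^\dagger$ [1, Lemma 6.1]. So the functor $f\mapsto\theta_Yf$ preserves daggers exactly when
$$T(f^\dagger)\,T(\theta_Y^\dagger)\,\pi_Y^\dagger=T(f^\dagger)\,\theta_{SY}\,(\pi_Y^S)^\dagger\qquad\text{for all }f\colon A\to SY.$$
It suffices to take $f=1_{SY}$. After taking daggers, the condition becomes
$$\eta^\dagger\rho=\pi^S\circ\theta^\dagger S.\tag{5}$$
Composing (F) with $(\eta^S)^\dagger$ gives (5).

Conversely, assume (5). Since $\theta$ is a monad morphism, $\rho\circ\rho S=\rho\circ T\mu^S$. Hence
$$\begin{aligned}
\pi^S\circ(\theta^\dagger\rho)S&=\eta^\dagger\rho\circ\rho S=\eta^\dagger\rho\circ T\mu^S=\pi^S\circ\theta^\dagger S\circ T\mu^S\\
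&=\pi^S\circ S\mu^S\circ\theta^\dagger SS=\pi^S\circ(\mu^S\circ\theta^\dagger S)S.
\end{aligned}$$
Any transformation $\alpha\colon H\to S$ is determined by $\pi^S\circ\alpha S$, because the triangle identity gives $\alpha=(\pi^S\circ\alpha S)S\circ H(\pi^S)^\dagger$. So (F) holds. ∎

### Part 2

**Lemma 7.** *Let $(M,m,u)$ be a dagger Frobenius monoid in a monoidal dagger category, let $q\colon M\to N$ be a coisometry, and put $z=q^\dagger q$. Then $N$ has a monoid structure making $q$ a homomorphism if and only if*
$$zm=m(z\otimes M)=m(M\otimes z).$$
*In that case $N$ is dagger Frobenius.*

*Proof.* If $q$ is a monoid homomorphism, it is a coisometric map of left and of right $M$-modules out of the free module $M$. Apply Lemma 1(b) to the dagger Frobenius monads $M\otimes-$ and $-\otimes M$. It shows that $q^\dagger$, and hence $z$, is linear on both sides.

Conversely, put $n=qm(q^\dagger\otimes q^\dagger)$, the only possible multiplication, with unit $qu$. Then $n(q\otimes q)=qm(z\otimes z)=qm$. The monoid laws descend along the split epimorphisms $q$ and $q^{\otimes3}$. Using $qm(z\otimes M)=qm$, we obtain
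$$(N\otimes n)(n^\dagger\otimes N)=(q\otimes q)(M\otimes m)(m^\dagger\otimes M)(q\otimes q)^\dagger,$$
which is self-adjoint. ∎

**Coisometric strengths satisfy (F).** Fix $A$, put $L=A\otimes-$, and regard $\sigma=\sigma_{A,-}$ as a coisometry $LT\to TL$ in $[\mathbf C,\mathbf C]$. Precomposition with $T$ is a dagger Frobenius monad on $[\mathbf C,\mathbf C]$, with free algebra $(LT,L\mu)$. The last strength axiom says
$$\sigma\circ L\mu=(\mu L\circ T\sigma)\circ\sigma T.$$
So Lemma 1(b) applies with $b=\mu L\circ T\sigma$, and $\sigma^\dagger$ is a homomorphism:
$$\sigma^\dagger\circ\mu L\circ T\sigma=L\mu\circ\sigma^\dagger T.$$
At $I$ this reads $\theta_A^\dagger\mu_AT(\theta_A)=(A\otimes\mu_I)\sigma_{A,B}^\dagger$. On the other hand, (1) gives
$$(A\otimes m)\theta_{A\otimes B}^\dagger=(A\otimes\mu_I\theta_B\theta_B^\dagger)\sigma_{A,B}^\dagger=(A\otimes\mu_I)\sigma_{A,B}^\dagger.$$
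This proves (F). By part 1, $B$ is dagger Frobenius.

**From a monad to a cut.** The map $\theta\colon S\to T$ is a coisometric monoid homomorphism in $[\mathbf C,\mathbf C]$, and $S$ is now known to be dagger Frobenius. Lemma 7 gives (Z1) for $z=\theta^\dagger\theta$. By (1), $z_I=1$ and $\theta_{A\otimes X}(A\otimes z_X)=\theta_{A\otimes X}$, which gives (Z2). Also by (1),
$$\sigma_{A,X}=\theta_{A\otimes X}(A\otimes\theta_X^\dagger).\tag{6}$$
Hence $\sigma$ is unitary exactly when $z=1$.

**From a cut to a monad.** Given $(B,z)$, choose coisometries $\theta_A\colon A\otimes B\to TA$ with $\theta_A^\dagger\theta_A=z_A$ and $\theta_I=1$. For $f\colon A\to A'$, put $Tf=\theta_{A'}(f\otimes B)\theta_A^\dagger$. Naturality of $z$ makes $T$ a dagger functor and $\theta$ natural. By (Z1) and Lemma 7, $T$ is a dagger Frobenius monad and $\theta$ is a monad morphism.

Define the natural family $\sigma$ by (6). Condition (Z2) gives (1), and also
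$$\sigma_{A,X}\sigma_{A,X}^\dagger=\theta_{A\otimes X}(A\otimes z_X)\theta_{A\otimes X}^\dagger=1.$$
We check the four strength axioms, using (1).

* $\sigma_{I,X}=\theta_X\theta_X^\dagger=1$.
* Precomposed with the split epimorphism $A\otimes A'\otimes\theta_X$, both sides of the second axiom equal $\theta_{A\otimes A'\otimes X}$.
* $\sigma_{A,X}(A\otimes\eta_X)=\theta_{A\otimes X}(A\otimes X\otimes u)=\eta_{A\otimes X}$.
* Precompose the fourth axiom with the split epimorphism $A\otimes(T(\theta_X)\theta_{X\otimes B})$. The two sides become $\theta_{A\otimes X}(A\otimes X\otimes m)$ and $\mu_{A\otimes X}T(\theta_{A\otimes X})\theta_{A\otimes X\otimes B}$. These agree because $\theta$ is a monad morphism.

Finally, $\sigma_{A,I}=\theta_A$, $\mu_I\theta_B=m$ and $\eta_I=u$. So $T$ is sent back to $(B,z)$.

**Morphisms.** A strong monad morphism $\beta\colon T\to T'$ gives a monoid homomorphism $f=\beta_I$ with $\beta_A\theta_A=\theta'_A(A\otimes f)$. Since $\theta_A$ is epic, $f$ determines $\beta$. Since $\theta_Az_A=\theta_A$, the map $f$ is a morphism $(B,z)\to(B',z')$.

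Conversely, given such an $f$, the strong monad morphism $\gamma=\theta'\circ(-\otimes f)$ satisfies $\gamma z=\gamma$. So $\beta=\gamma\theta^\dagger$ satisfies $\beta\theta=\gamma$ and $\beta_I=f$. It preserves units because $\theta$ and $\gamma$ do. Cancelling the split epimorphisms $T\theta\circ\theta S$ and $A\otimes\theta_X$ shows that it preserves multiplication and strength. ∎

### Part 3

Write $\sigma=\sigma_{A,X}$ and let $x\colon I\to A$. Naturality in $x$, and the dagger of naturality in $x^\dagger$, give
$$\sigma(x\otimes TX)=T(x\otimes X),\qquad\sigma^\dagger T(x\otimes X)=x\otimes TX.$$
The maps $x\otimes TX$ are jointly epic, so $\sigma^\dagger\sigma=1$. The maps $T(x\otimes X)$ are jointly epic because $T$ is a left adjoint, so $\sigma\sigma^\dagger=1$. ∎

The unitarity hypothesis of [1, Theorem 8.6] can be weakened in the same way.

**Corollary 8.** *If $\mathbf C$ is a symmetric monoidal dagger category and $T$ is a commutative dagger Frobenius monad with coisometric strength, then $\mathrm{Kl}(T)$ is a symmetric monoidal dagger category.*

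*Proof.* As recalled in [1], $\mathrm{Kl}(T)$ is symmetric monoidal, with unitary coherence maps coming from $\mathbf C$. By symmetry, it suffices to show that each functor $f\mapsto A\triangleright f=\sigma_{A,Y}(A\otimes f)$, for $f\colon X\to TY$, preserves daggers.

The functor $\mathrm{Kl}(T)\to\mathbf C$ given by $f\mapsto\widehat f=\mu_YT(f)$ is faithful and preserves daggers. The strength axioms give $\widehat{A\triangleright f}\,\sigma_{A,X}=\sigma_{A,Y}(A\otimes\widehat f)$. Hence
$$\widehat{A\triangleright f}=\sigma_{A,Y}(A\otimes\widehat f)\sigma_{A,X}^\dagger,$$
and this formula commutes with daggers. ∎

## 6. Examples and sharpness of Theorem C

All graded Hilbert spaces below are finite-dimensional, with degree-preserving maps and the graded tensor product.

**Example 9: nontrivial cuts.** Take $\mathbb N$-graded Hilbert spaces and $B=I$. A natural projection selects a set of degrees. Condition (Z1) is automatic, and (Z2) says that the set contains $0$ and is downward closed. So the dagger Frobenius monads with coisometric strength and $TI=I$ are, up to isomorphism, the identity and the truncations $A\mapsto A_{\le n}$. No truncation has the form $-\otimes B$.

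Similarly, consider the monad $(A,s)\mapsto(\operatorname{Im}s,s)$ on finite-dimensional Hilbert spaces with a self-adjoint operator. It arises from [1, Example 4.3], and is singled out there as lying outside the strength theorem. It is the cut of $I$ by the range projections, so Theorem C(2) covers it.

**Example 10: isometric strength does not suffice.** Let $M=M_2(\mathbb C)$, with orthonormal matrix units and $\deg E_{ij}=j-i$. This is a dagger Frobenius monoid in $\mathbb Z$-graded Hilbert spaces. Let $P$ take the part of nonnegative degree. It is dagger adjoint to the inclusion of $\mathbb N$-graded spaces.

Composing this adjunction with a resolution of $-\otimes M$ shows that $TA=P(A\otimes M)$ is a dagger Frobenius monad on $\mathbb N$-graded spaces. Its unit and multiplication are restrictions of those of $-\otimes M$. Hence the inclusions
$$A\otimes P(X\otimes M)\subseteq P(A\otimes X\otimes M)$$
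form an isometric strength.

The monoid $TI$ is the algebra of upper triangular matrices. Its pairing $u^\dagger m$ is $(x,y)\mapsto\operatorname{tr}(xy)$, which has $E_{12}$ in its radical. A dagger Frobenius monoid has a nondegenerate pairing, so $TI$ is not one.

**Example 11: invertible strength does not suffice, even if it also respects the comonad.** Work with $\mathbb Z/2$-graded Hilbert spaces. For $t>0$, let $B_t=\mathbb C[b]/(b^2-t)$, with $b$ odd and $1,b$ orthonormal. Then
$$m^\dagger(b)=1\otimes b+b\otimes1,\qquad m^\dagger(1)\cdot b=1\otimes b+t^2\,b\otimes1.$$
So $B_t$ is not dagger Frobenius for $t\neq1$, whereas the group algebra $B_1$ is. Let $T=-\otimes B_1$.

For $i,k\in\mathbb Z/2$, put $\omega(1,1)=t$ and $\omega(i,k)=1$ otherwise. For $a$ of degree $i$, define
$$\theta_A(a\otimes b^k)=\omega(i,k)\,a\otimes b^k.$$
The cocycle identity $\omega(k,l)\omega(i,k+l)=\omega(i,k)\omega(i+k,l)$ makes $\theta$ a monad isomorphism $-\otimes B_t\to T$, with $\theta_I=1$. Transporting the canonical strength gives an invertible strength
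$$\sigma^{(t)}_{A,X}=\theta_{A\otimes X}(A\otimes\theta_X^{-1})$$
on $T$, for which the monoid $TI$ is $B_t$.

This strength is diagonal, with powers of $t$ as entries. So $((\sigma^{(t)})^\dagger)^{-1}=\sigma^{(1/t)}$. Taking daggers of the axioms for $\sigma^{(1/t)}$ shows that $\sigma^{(t)}$ is also a strength of the comonad $(T,\mu^\dagger,\eta^\dagger)$. Thus compatibility with both the monad and the comonad, which [1] suggests as a minimum requirement, does not force $TI$ to be dagger Frobenius.
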